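\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bX}{\mathbf X}
\newcommand{\bmu}{\boldsymbol\mu}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Stable strategies and heavy tails]{On random games with heavy-tailed payoffs: existence and supports of evolutionarily stable strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric game with $n$ pure strategies need not have an evolutionarily stable strategy (ESS). Hart, Rinott and Weiss asked for the limiting probability that an ESS exists when the $n^2$ payoffs are independent and identically distributed. By counting the two-point supports they showed that the limit is $1$ for light-tailed payoffs. For heavy tails this count gives only a lower bound. We solve the problem for a broad class of subexponential distributions, and the limit is {\it not\/} $1$. With high probability {\bf (i)} no ESS uses more than three pure strategies, and {\bf (ii)} the supports of the ESS are exactly the best-reply cycles of length $1$ and $2$, and those of length $3$ that pass a triangle test. The total number of ESS is asymptotically Poisson. The probability that an ESS exists tends to $1-e^{-11/6}$ for the lognormal and the heavy-tailed Weibull payoffs, to $1-\exp\bigl(-\frac32-\frac{8\pi}{81\sqrt3}\bigr)$ for the Cauchy payoffs, and to an explicit function of the index for the Pareto payoffs.
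\end{abstract}

\maketitle

\section{Introduction and main results}

A symmetric two-player game is given by an $n\times n$ matrix $A=\{a_{i,j}\}$, where $a_{i,j}$ is the payoff of the pure strategy $i$ against the pure strategy $j$. Following Maynard Smith and Price \cite{MayPri}, a point $\bp$ of $\Delta_n:=\{\bx\ge\mathbf 0:\sum_ix_i=1\}$ is called an {\it evolutionarily stable strategy\/} (ESS) if, for every other $\by\in\Delta_n$,
\[
\by^TA\bp\le\bp^TA\bp,\quad\text{and in the case of equality}\quad \by^TA\by<\bp^TA\by.
\]
Let $I=\{i:p_i>0\}$ be the support of $\bp$. For $\bp$ to be an ESS it suffices that, for some $v$,
\begin{equation}\label{ESS}
\begin{aligned}
&(A\bp)_i=v,\quad (i\in I),\\
&\sum_{i,j\in I}a_{i,j}x_ix_j<0,\quad\text{for all }\{x_i\}_{i\in I}\neq\mathbf 0\text{ with }\sum_{i\in I}x_i=0,\\
&(A\bp)_i<v,\quad (i\notin I).
\end{aligned}
\end{equation}
With ``$\le$'' in the last line these conditions are also necessary, cf.\ Haigh \cite{Hai0}. (Given the first line, $\by^TA\by-\bp^TA\by=(\by-\bp)^TA(\by-\bp)$ for every $\by\in\Delta_n$ supported in $I$.) We refer to the second line as internal stability, and to the third as external stability. Internal stability implies that
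\begin{equation}\label{pair}
a_{i,j}+a_{j,i}>a_{i,i}+a_{j,j},\quad i,j\in I,\ i\ne j.
\end{equation}

Unlike a Nash equilibrium, an ESS may fail to exist. Suppose that the $a_{i,j}$ are independent, with a common continuous distribution function $F$ and the tail $G=1-F$. Let $S_{n,r}$ be the number of ESS with support of size $r$, and $S_n=\sum_rS_{n,r}$. Hart, Rinott and Weiss \cite{HRW} asked whether almost every large game has an ESS, and more precisely what $\lim\pr(S_n>0)$ is. They proved that $\pr(S_{n,2}>0)\to1$ for a class of distributions with exponential or lighter tails, which includes the uniform, the normal and the exponential. For those $F$ the question is thus answered. For a class of subexponential distributions, which includes the lognormal, the Pareto and the Cauchy, they found instead that $\ex[S_{n,2}]\to1/2$ and $\pr(S_{n,2}>0)\to1-e^{-1/2}$. In this case the answer depends on the supports of all sizes from $3$ to $n$. As far as we know, the limit has not been determined, or shown to be below $1$, for any heavy-tailed $F$. See Duong and Han \cite{DuoHan} for a survey of the area.

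The earlier work on large supports is based on internal stability. For a symmetric $A$ with uniform entries, Kingman \cite{Kin} used \eqref{pair} to show that with high probability (w.h.p.) all supports have size $O(n^{1/2})$. For non-symmetric $A$, Haigh \cite{Hai1}, \cite{Hai2} and Kontogiannis and Spirakis \cite{KonSpi} bounded the support size for particular distributions; Haigh's bound is of order $n^{2/3}$. Pittel \cite{Pit} estimated the probability of \eqref{pair} sharply for a whole class of distributions in the symmetric model. He conditioned on the diagonal, which makes the constraints independent, and then passed to the quantiles, which leaves a beta integral free of $F$. He also proved that w.h.p.\ many sets of each size up to $2n^{1/3}$ satisfy \eqref{pair}. So this test, by itself, is far from making the supports bounded.

Let $X,X',X_1,X_2,\dots$ be independent with distribution $F$, and let $x^+=\max\{x,0\}$. We consider the continuous $F$, with $G>0$ everywhere, that satisfy three conditions.

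{\bf (I)} $F$ is subexponential: $\pr(X_1^++X_2^+>x)\sim2G(x)$ as $x\to\infty$.

{\bf (II)} Near ties between large values are rare: for every $K>0$,
\[
\pr\bigl(|\log(X/X')|\le K/x\ \big|\ X>x,\,X'>x\bigr)\to0,\quad x\to\infty.
\]

{\bf (III)} Either {\bf (a)} $X$ is bounded below, or {\bf (b)} $G$ is regularly varying with an index $-\alpha<0$, and $F(-x)=O(G(x))$ as $x\to\infty$.

These conditions hold for the lognormal, Pareto, Cauchy and Student distributions, and for the Weibull distribution with shape parameter below $1$. Condition (II) loses nothing relative to \cite{HRW}: we will see that, under (I), it is equivalent to $\ex[S_{n,2}]\to1/2$.

Our main estimate is uniform in the size of the game. Under (I) and (III) there are $\delta>0$ and $r_0$ such that
\begin{equation}\label{main1}
\ex[S_{n,r}]\le r^{-\delta r}\quad\text{for all } n\ge r\ge r_0,
\end{equation}
see Theorem \ref{large}.

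To describe the supports that do occur, let $M_j=\max_ia_{i,j}$, and let $f(j)$ be the row where this maximum is attained, i.e.\ the best reply to $j$. Call a cycle of the mapping $f$ {\it admissible\/} if it has length $1$ or $2$, or if it has three vertices $i,j,k$, the maxima $M_i,M_j,M_k$ are positive, and $\sqrt{M_i},\sqrt{M_j},\sqrt{M_k}$ are the sides of a non-degenerate triangle. Let $\tau_n$ be the probability that $M_1,M_2,M_3$ pass this triangle test. We prove (Theorem \ref{limit}) that, under (I)--(III), {\it w.h.p.\ the supports of the ESS are exactly the vertex sets of the admissible cycles}. Consequently $S_n$ is asymptotically Poisson, and
\begin{equation}\label{main2}
\pr(S_n>0)=1-\exp\Bigl(-\frac32-\frac{\tau_n}3\Bigr)+o(1).
\end{equation}
So, for every $F$ in our class, a large game has no ESS with probability at least $e^{-11/6}-o(1)$. For the lognormal and the Weibull payoffs $\tau_n\to1$. If $G$ is regularly varying with index $-\alpha$, then $\tau_n$ converges to
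\begin{equation}\label{tau}
\tau(\alpha)=3\int_0^1\frac{du}{(1+h_\alpha(u))^2}-2,\qquad h_\alpha(u):=\Bigl(u^{-\frac1{2\alpha}}+(1-u)^{-\frac1{2\alpha}}\Bigr)^{-2\alpha}.
\end{equation}
In particular (Corollary \ref{examples}),
\[
\lim_{n\to\infty}\pr(S_n>0)=
\begin{cases}
1-e^{-11/6}=0.840\dots,&\text{lognormal, Weibull},\\[2pt]
1-\exp\bigl(-\frac32-\frac{8\pi}{81\sqrt3}\bigr)=0.813\dots,&\text{Cauchy}.
\end{cases}
\]

The proof of \eqref{main1} builds on the approach of \cite{Kin} and \cite{Pit}. We too bound the probability of internal stability by conditioning on the diagonal and extracting many independent constraints, and we too finish with a beta integral in a quantile variable. Our variable is $q$, the probability that a fresh pure strategy invades the equilibrium of a given $r\times r$ subgame. The beta integral cancels the factor $\binom nr$ exactly, provided that the distribution function of $q$ is of order $t^r$. The main work is to show that internal stability stays very unlikely on the rare event $\{q\le t\}$, however small $t$ is. For a fixed $r$ we use the link between the ESS and the faces of a random convex hull, which was found for $r=2$ in \cite{HRW}.

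Condition (III) is used only for \eqref{main1}. For the other left tails we identify the supports of each fixed size (Theorem \ref{fixed}), but we do not exclude supports whose size grows with $n$. It would be interesting to know whether \eqref{main2} holds under (I) and (II) alone.

\section{Proofs}

We write $C$ for positive constants, not always the same, and $\bX=(X_1,\dots,X_r)$. We will use the following standard properties of a subexponential $F$; see Foss, Korshunov and Zachary \cite[Chapter 3]{FKZ}. For fixed $K$ and $r$, as $x\to\infty$,
\begin{equation}\label{sub}
G(x-K)\sim G(x),\qquad \pr(X_1^++\dots+X_r^+>x)\sim rG(x).
\end{equation}
For every $c>0$ there is $C$ such that (Kesten's bound)
\begin{equation}\label{Kesten}
\pr(X_1^++\dots+X_r^+>x)\le Ce^{cr}G(x),\quad x\ge0,\ r\ge1.
\end{equation}
A distribution whose tail is asymptotic to a positive multiple of $G$ is subexponential as well. So is every distribution with a regularly varying tail.

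\subsection{A bound for $\ex[S_{n,r}]$ free of $n$}

Let $B=\{b_{i,j}\}$ be an $r\times r$ matrix with rows $\bb_i$. Call $B$ {\it negative\/} if $\bx^TB\bx<0$ for all $\bx\ne\mathbf 0$ with $\sum_ix_i=0$. Call $B$ {\it balanced\/} if $B\bp=v\mathbf 1$ for some $v$ and some $\bp\in\Delta_r$ with positive components.

Let the entries of $B$ be independent with distribution $F$. A non-zero polynomial in independent atomless variables is almost surely non-zero. So the system $B\bp=v\mathbf 1$, $\sum_jp_j=1$ almost surely has a unique solution $(\bp,v)$. For a balanced $B$, and $\bX$ independent of $B$, set
\[
q=q(B):=\pr\bigl(\langle\bp,\bX\rangle>v\,\big|\,B\bigr).
\]
Introduce the events
\[
D_r=\{B\text{ is negative}\},\qquad Q_r(t)=\{B\text{ is balanced and }q\le t\}.
\]
Note that $Q_r(t)$ is invariant under permutations of the rows of $B$, while $D_r$ is not.

\begin{Lemma}\label{beta}
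If $\pr(D_r\cap Q_r(t))\le\kappa t^r$ for all $t\in(0,1]$, then $\ex[S_{n,r}]\le\kappa$ for all $n\ge r$.
\end{Lemma}

\begin{proof}
Condition on the submatrix $B=\{a_{i,j}\}_{i,j\in I}$, $|I|=r$. The remaining $n-r$ rows are independent, and an equality in the last line of \eqref{ESS} has probability zero. Hence
\[
\ex[S_{n,r}]=\binom nr\ex\bigl[(1-q)^{n-r};\,D_r\cap Q_r(1)\bigr].
\]
Let $U$ be the minimum of $n-r$ independent $[0,1]$-uniforms, independent of $B$, with $U=1$ if $n=r$. Then $(1-q)^{n-r}=\pr(U\ge q\,|\,B)$, and by the beta integral
\begin{equation}\label{U}
\ex[U^s]=\frac{s!\,(n-r)!}{(n-r+s)!}.
\end{equation}
Conditioning on $U$ instead of $B$, we get $\ex[S_{n,r}]\le\binom nr\kappa\,\ex[U^r]=\kappa$.
\end{proof}

\subsection{Estimates of $\pr(D_r)$}

The first estimate says that a large matrix is very unlikely to be negative unless most of its diagonal entries are below $-c\sqrt r$.

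\begin{Lemma}\label{diag}
For every continuous $F$ and $\eps\in(0,1)$ there is $c>0$ such that, for all large $r$,
\[
\pr(D_r)\le2^rF(-c\sqrt r)^{(1-\eps)r}+e^{-cr^2}.
\]
\end{Lemma}

\begin{proof}
Let $k=\lfloor\eps r/4\rfloor$ and $L=c_1\sqrt r$, with a small $c_1>0$ to be chosen. Let $J=\{i:b_{i,i}\ge-L\}$. Then $\pr(|J|<\eps r)\le2^rF(-L)^{(1-\eps)r}$. Condition on a diagonal with $|J|\ge\eps r\ge4k$.

Call a pair $\{i,j\}\subset J$ light if $b_{i,j}+b_{j,i}\le L$. For large $r$ each pair is light with probability at least $1/2$, independently of the others. If there are no $k$ disjoint light pairs, then some $2k$ elements of $J$ span no light pair. This has probability at most $2^{r-\binom{2k}2}$.

Now fix disjoint pairs $(i_s,j_s)$, $s\le k$, in $J$; there are at most $r^{2k}$ choices. Condition also on the entries $b_{i_s,j_s}$, $b_{j_s,i_s}$, assuming that these pairs are light. With $\be_i$ denoting the coordinate vectors, put
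\[
\Gamma_{s,s'}=-(\be_{i_s}-\be_{j_s})^T(B+B^T)(\be_{i_{s'}}-\be_{j_{s'}}).
\]
On $D_r$ the matrix $\Gamma$ is positive definite. Its diagonal entries are already determined, and are at most $6L$. The entries $\Gamma_{s,s'}$, $s<s'$, are independent, with a common continuous distribution that depends only on $F$. Choose $h>0$ such that this distribution gives mass at most $1/30$ to every interval of length $h$. Then choose $c_1$ so that $36L^2\le h^2k/2$ for large $r$.

Let $k/2\le s<k$, and suppose that the leading $s\times s$ block $\Gamma^{(s)}$ is given and positive definite. The next block is positive definite only if $\by=(\Gamma_{1,s+1},\dots,\Gamma_{s,s+1})$ lies in the ellipsoid $\by^T(\Gamma^{(s)})^{-1}\by\le6L$. The semi-axes $\ell_i$ of this ellipsoid satisfy
\[
\sum_i\ell_i^2=6L\operatorname{tr}\Gamma^{(s)}\le36L^2s\le h^2s^2.
\]
Partition $\mathbb R^s$ into cubes of side $h$. The cubes meeting the ellipsoid lie within distance $h\sqrt s$ of it. Comparing the support functions, we see that they lie in the coaxial ellipsoid with the squared semi-axes $2(\ell_i^2+h^2s)$. The unit ball has volume at most $(2\pi e/s)^{s/2}$. So, by the arithmetic-geometric mean inequality, the larger ellipsoid has volume at most
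\[
(2\pi e/s)^{s/2}(4h^2s)^{s/2}\le(9h)^s.
\]
Thus there are at most $9^s$ such cubes, and $\by$ falls into one of them with probability at most $(9/30)^s\le e^{-s}$. Multiplying over $s$, we find that $\Gamma$ is positive definite with probability at most $e^{-k^2/5}$, for large $r$. Altogether,
\[
\pr(D_r)\le2^rF(-L)^{(1-\eps)r}+2^{r-\binom{2k}2}+r^{2k}e^{-k^2/5},
\]
and the claim follows with a small enough $c\le c_1$.
\end{proof}

The second estimate holds for every matrix, and so it survives conditioning on $Q_r(t)$.

\begin{Lemma}\label{orders}
There is an absolute constant $C$ such that, for every real $r\times r$ matrix, at most $(Cr^{-1/4})^r\,r!$ orderings of its rows produce a negative matrix. Consequently
\begin{equation}\label{product}
\pr(D_r\cap Q_r(t))\le(Cr^{-1/4})^r\,\pr(Q_r(t)).
\end{equation}
\end{Lemma}

\begin{proof}
We may assume that $r\ge16$. Say that two cells $(i,j)$, $(k,l)$, in different rows and columns, {\it clash\/} if $b_{i,j}+b_{k,l}\ge b_{i,l}+b_{k,j}$. An ordering of the rows is determined by the transversal $T$ of the cells that it moves to the diagonal. If the result is negative then, by \eqref{pair}, no two cells of $T$ clash. On the other hand, every $2\times2$ submatrix contains a clashing pair.

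Let $E$ be a set of $dr$ cells, $d\ge r^{3/4}\ge2\sqrt r$. By convexity, $E$ contains at least $rd^2/4$ pairs of cells sharing a row. So the number of rows in which $E$ meets both of two given columns is, on average, at least $d^2/(2r)\ge2$. By convexity again, $E$ contains at least $\frac{rd^2}4\cdot\frac{d^2}{8r}=d^4/32$ full $2\times2$ submatrices. Hence some cell of $E$ clashes with at least $d^3/(16r)\ge r^{5/4}/16$ cells of $E$.

Given a transversal $T$ without clashes, start with $E$ being the set of all cells. While $|E|\ge r^{7/4}$, take the lexicographically first cell with the most clashes in $E$, and delete it. If this cell belongs to $T$, record it, and also delete all the cells that clash with it. At most $16r^{3/4}$ cells get recorded, and the set of recorded cells determines the whole run. So there are at most $(r^2+1)^{16r^{3/4}}\le C^r$ possible runs. The final $E$ and the recorded cells form a set of at most $2r^{7/4}$ cells that contains $T$. The number of transversals in such a set is at most the product of its row sizes, thus at most $(2r^{3/4})^r$. Since $r!\ge(r/e)^r$, the first claim follows. Averaging over the orderings of the rows gives \eqref{product}.
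\end{proof}

{\bf Note.} The deletion procedure is due to Kleitman and Winston \cite{KleWin}. The orderings in question form a reverse-free family of permutations, so a theorem of Cibulka \cite{Cib} gives the lemma with $1/2$ in place of $1/4$. We included the short proof because any positive exponent is enough for us.

\subsection{Estimate of $\pr(D_r\cap Q_r(t))$}

\begin{Theorem}\label{large}
Suppose that (I) and (III) hold. There are $\delta>0$ and $r_0$ such that $\ex[S_{n,r}]\le r^{-\delta r}$ for all $n\ge r\ge r_0$. In the case (a) the bound can be replaced by $e^{-\delta r^2}$.
\end{Theorem}

\begin{proof}[Proof in the case (a)]
Adding a constant to all payoffs affects neither the ESS nor condition (I). So let $X\ge0$, and fix $K>0$ with $F(K)>0$.

Call $i<j<k<l$ an {\it obstruction\/} if $b_{i,j},b_{j,i},b_{k,l},b_{l,k}$ are at least $2K$, while the eight entries between $\{i,j\}$ and $\{k,l\}$ are at most $K$. Whatever the diagonal is, we then have $\bx^TB\bx\ge0$ for $\bx=\be_i+\be_j-\be_k-\be_l$. Hence $D_r$ is contained in the event $H$ that there is no obstruction.

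For $r\ge4$, a maximal family of $4$-subsets of $[r]$, no two sharing a pair, has at least $\binom r4\big/\bigl(6\binom{r-2}2\bigr)=r(r-1)/72$ members. They are obstructions independently, each with probability $G(2K)^4F(K)^8$. Therefore, for some $c>0$,
\begin{equation}\label{H}
\pr(H)\le e^{-2cr^2},\quad r\ge4.
\end{equation}

Let $m=\min\{x\ge0:G(x)\le t\}$ and $p^*=\max_jp_j$. On $Q_r(t)$ we have $v\ge0$ and $t\ge q\ge G(v/p^*)$, so that $v/p^*\ge m$. Consequently
\begin{equation}\label{rows}
\sum_jb_{i,j}\ge\frac{\langle\bp,\bb_i\rangle}{p^*}\ge m,\quad i\in[r].
\end{equation}
Condition on the truncated entries $\min\{b_{i,j},2K\}$. They determine whether $H$ holds. Conditionally, the $b_{i,j}$ are independent, and each is stochastically dominated by $X$ conditioned on $\{X\ge2K\}$. The latter variable is subexponential, with the tail at most $G(x)/G(2K)$. Apply \eqref{Kesten} to it, with the constant $c$ from \eqref{H}. Then each row meets \eqref{rows} with conditional probability at most $Ce^{cr}G(m)\le Ce^{cr}t$. Thus
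\[
\pr(D_r\cap Q_r(t))\le e^{-2cr^2}\bigl(Ce^{cr}t\bigr)^r=C^re^{-cr^2}t^r,
\]
and Lemma \ref{beta} applies.
\end{proof}

In the case (b) the diagonal entries can be very negative at a moderate cost, and we cannot afford the factor $e^{cr}$ per row. The next lemma replaces it by a constant.

\begin{Lemma}\label{boxes}
Suppose that (III)(b) holds, and let $\theta>\max\{0,\alpha/2-1\}$. There is $C$ such that $\pr(Q_r(t))\le(Ct)^r$ for all large $r$ and all $t\in(0,r^{-\theta}]$.
\end{Lemma}

\begin{proof}
Pick $\beta$ with $(1+\theta)^{-1}<\beta<\min\{1,2/\alpha\}$, and set
\[
\gamma=\frac12\Bigl(\beta-\frac{1-\beta}\theta\Bigr)\in(0,1/2),\qquad\eta=\gamma/6.
\]
We have $\pr(|X|>x)=O(G(x))$, $G(x)=x^{-\alpha+o(1)}$ and $\alpha\beta<\min\{\alpha,2\}$. So, for all large $x$,
\begin{equation}\label{moments}
\ex[X^2;|X|\le x]\le x^2G(x)^\beta,\quad \ex[|X|;|X|\le x]\le\eta x,\quad G(\eta x)\le CG(x).
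\end{equation}
Since $r$ is large, $t$ is as small as we wish.

Consider the integer vectors $\bk=(k_1,\dots,k_r)$ with $k_j\ge1$ and $\sum_jk_j\le4r$. There are $\binom{4r}r\le16^r$ of them. Given $\bk$, define
\begin{gather*}
m_j=\min\{x:G(x)\le k_jt/r\},\qquad R_{\bk}=\prod_j[0,1/m_j],\\
\mu_j=\ex[X;|X|\le m_j],\qquad Z_j=X_j\mathbf 1_{\{|X_j|\le m_j\}}-\mu_j.
\end{gather*}
As $\sum_jG(m_j)\le4t$, all the $m_j$ are large, and \eqref{moments} applies to them. By Jensen's inequality and $r\le t^{-1/\theta}$, every $\bw\in R_{\bk}$ satisfies
\begin{equation}\label{var}
|w_j\mu_j|\le\eta,\qquad\sum_j\ex\bigl[(w_jZ_j)^2\bigr]\le\sum_jG(m_j)^\beta\le r\Bigl(\frac{4t}r\Bigr)^\beta\le4t^{2\gamma}\le t^\gamma.
\end{equation}

{\bf (1)} We claim that on $Q_r(t)$ there are $\bk$ and $\bw\in R_{\bk}$ such that
\begin{equation}\label{half}
\langle\bw,\bb_i-\bmu\rangle\ge1/2,\quad i\in[r].
\end{equation}
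Fix $B\in Q_r(t)$. By continuity, there is $s>0$ with $\sum_jG(s/p_j)=3t$. Put $\bw=\bp/s$ and $k_j=\lceil rG(1/w_j)/t\rceil$. Then $k_j\ge1$, $\sum_jk_j\le4r$ and $m_j\le1/w_j$, i.e.\ $\bw\in R_{\bk}$. The $r$ events
\[
\Bigl\{X_j>1/w_j;\ \ |X_i|\le m_i\text{ for all }i\ne j;\ \ \sum_{i\ne j}w_iZ_i>-1/4\Bigr\},\quad j\in[r],
\]
are disjoint. By \eqref{var} and Chebyshev's inequality, the $j$-th event has probability at least
\[
G(1/w_j)\bigl(1-Ct-16t^\gamma\bigr)\ge G(1/w_j)/2.
\]
On each of them $\langle\bw,\bX-\bmu\rangle>1-\eta-1/4>1/2$. Hence
\[
\pr\bigl(\langle\bw,\bX-\bmu\rangle>1/2\bigr)\ge3t/2>q=\pr\bigl(\langle\bw,\bX\rangle>v/s\bigr),
\]
which forces $v/s>\langle\bw,\bmu\rangle+1/2$. Since $\langle\bw,\bb_i\rangle=v/s$ for all $i$, this proves \eqref{half}.

{\bf (2)} Fix $\bk$. Call a row $\by$ {\it tame\/} if $-m_j\le y_j\le\eta m_j$ for all $j$. By \eqref{moments},
\[
\pr(\bX\text{ is not tame})\le\sum_j\bigl(F(-m_j)+G(\eta m_j)\bigr)\le Ct.
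\]
Let $J$ be the set of the tame rows of $B$. If \eqref{half} holds for some $\bw\in R_{\bk}$, then
\begin{equation}\label{sumJ}
\sum_{i\in J}\langle\bw,\bb_i-\bmu\rangle\ge|J|/2.
\end{equation}
This inequality is linear in $\bw$, so it also holds at one of the $2^r$ vertices of $R_{\bk}$.

Fix a vertex $\bw$. We bound a truncated exponential moment, in the manner of Fuk and Nagaev \cite{FukNag}. Let $\la=2\log(1/t)$, so that $e^{2\la\eta}=t^{-2\gamma/3}$. If $\bX$ is tame, then $X_j-\mu_j=Z_j$ and $w_jZ_j\le2\eta$ for all $j$. Now $e^z\le1+z+z^2e^{2\la\eta}$ for $z\le2\la\eta$, and $\ex[w_jZ_j;\,w_jZ_j\le2\eta]\le\ex[w_jZ_j]=0$. So, by \eqref{var},
\begin{align*}
\ex\bigl[e^{\la\langle\bw,\bX-\bmu\rangle};\,\bX\text{ is tame}\bigr]
&\le\prod_j\Bigl(1+\la^2t^{-2\gamma/3}\,\ex\bigl[(w_jZ_j)^2\bigr]\Bigr)\\
&\le\exp\bigl(\la^2t^{\gamma/3}\bigr)\le2.
\end{align*}
By Markov's inequality, the probability that a given $J$ is the set of the tame rows and \eqref{sumJ} holds is at most
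\[
(Ct)^{r-|J|}\bigl(2e^{-\la/2}\bigr)^{|J|}=(Ct)^{r-|J|}(2t)^{|J|}.
\]
Summing over $J$, the vertices and $\bk$, we obtain $\pr(Q_r(t))\le32^r(Ct+2t)^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large} in the case (b)]
Choose $\theta$ and $\eps\in(0,1)$ with
\[
\max\{0,\alpha/2-1\}<\theta<(1-\eps)\alpha/2,
\]
and then $\delta\in(0,1/4)$ with $\theta+\delta<(1-\eps)\alpha/2$. Let $r$ be large. If $t\le r^{-\theta}$, then \eqref{product} and Lemma \ref{boxes} give
\[
\pr(D_r\cap Q_r(t))\le(Cr^{-1/4}t)^r\le r^{-\delta r}t^r.
\]
If $t>r^{-\theta}$, then Lemma \ref{diag} and $F(-c\sqrt r)\le r^{-\alpha/2+o(1)}$ give
\[
\pr(D_r)\le r^{-(\theta+\delta)r}\le r^{-\delta r}t^r.
\]
It remains to apply Lemma \ref{beta}.
\end{proof}

\subsection{Likely supports of a fixed size}

In this subsection $r$ is fixed, the constants may depend on $r$, and the left tail of $F$ is arbitrary. Let $Z_{n,r}$ be the number of $r$-subsets of $[n]$ with exactly one of the two properties: being the support of an ESS, and being the vertex set of an admissible cycle. For $r\ge4$ this is just $S_{n,r}$.

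\begin{Theorem}\label{fixed}
Under (I) and (II), $\ex[Z_{n,r}]\to0$ for every fixed $r$.
\end{Theorem}

Clearly $Z_{n,1}=0$ almost surely, so let $r\ge2$. Let $\bb_1,\dots,\bb_n\in\mathbb R^r$ be the rows of $A$ restricted to the first $r$ columns. Call a set of $r$ rows a {\it facet\/} if, for some $v$ and some $\bp\in\Delta_r$ with positive components, $\langle\bp,\bb_i\rangle=v$ for these rows and $\langle\bp,\bb_i\rangle<v$ for all the others. Let $N_n$ be the number of facets.

An ordered $r$-tuple of distinct rows forms an $r\times r$ matrix. Call the tuple {\it stable\/} if its rows form a facet and this matrix is negative. Call it {\it cyclic\/} if $r\le3$, the matrix has the column maxima $M_j$ in the positions $(\sigma(j),j)$ for an $r$-cycle $\sigma$, and, when $r=3$, these maxima pass the triangle test. Almost surely, the tuple $(1,\dots,r)$ is stable iff $[r]$ supports an ESS, and it is cyclic iff $[r]$ is the vertex set of an admissible cycle.

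\begin{Lemma}\label{UI}
Under (I), $\ex[N_n;\mathcal E_n]\to0$ for all events $\mathcal E_n$ with $\pr(\mathcal E_n)\to0$.
\end{Lemma}

\begin{proof}
For $0<t<G(0)^r$ let $m(t)=\min\{x:G(x)\le tG(0)^{1-r}\}>0$. A balanced matrix has $q\ge G(0)^{r-1}G(v/p^*)$, where $p^*=\max_jp_j$. So, on $Q_r(t)$, every row satisfies
\[
\sum_jb_{i,j}^+\ge v/p^*\ge m(t).
\]
By \eqref{Kesten}, a random row does so with probability at most $Ct$. Therefore $\pr(Q_r(t))\le(Ct)^r$, and after increasing $C$ this holds for all $t\le1$.

Fix $T>0$. Arguing as in Lemma \ref{beta} and using \eqref{U}, we see that the expected number of facets with $q>T/n$ is at most
\[
\binom nr\ex\bigl[(CU)^r;\,U>T/n\bigr]\le\binom nr\frac{C^rn}T\,\ex[U^{r+1}]\le\frac{C^r(r+1)}T.
\]
All other facets consist of the rows with $\sum_jb_{i,j}^+\ge m(T/n)$. The number $W$ of these rows is binomial with mean at most $CT$, so $\ex[W^{2r}]$ is bounded in $n$. Hence
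\[
\ex[N_n;\mathcal E_n]\le\frac{C^r(r+1)}T+\bigl(\ex[W^{2r}]\,\pr(\mathcal E_n)\bigr)^{1/2}.
\]
Let $n\to\infty$, and then $T\to\infty$.
\end{proof}

\begin{Lemma}\label{whp}
Under (I) and (II), w.h.p.\ $N_n=1$, and the stable tuples are exactly the cyclic tuples.
\end{Lemma}

\begin{proof}
Fix $T,K>0$, and choose $m=m_n\to\infty$ with $G(m)=T/n$. Consider four properties of the first $r$ columns.
\begin{itemize}
\item[(P1)] $M_j>m$ for all $j\le r$.
\item[(P2)] Every row with $\sum_jb_{i,j}^+\ge m-rK$ has one entry above $m$, and all its other entries are in $[-K,K]$.
\item[(P3)] Any two entries above $m$ in the same column have logarithms more than $3rK/m$ apart.
\item[(P4)] If $r=3$, then $|\sqrt{M_i}-\sqrt{M_j}-\sqrt{M_k}|>9K/\sqrt m$ for all distinct $i,j,k$. If $r=4$, then $|M_i-M_j+M_k-M_l|>20K$ for all distinct $i,j,k,l$.
\end{itemize}

{\bf (1)} {\it The properties are likely.} (P1) fails with probability at most $re^{-T}$. By \eqref{sub}, a row meets the hypothesis of (P2) with probability $(r+o(1))G(m)$. The conclusion of (P2) describes a subevent of probability $rG(m)\pr(|X|\le K)^{r-1}$. So (P2) fails with probability at most
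\[
rT\bigl(1-\pr(|X|\le K)^{r-1}\bigr)+o(1).
\]
By (II), (P3) fails with probability at most $rT^2\cdot o(1)$.

Turn to (P4). Let $Y_1,\dots,Y_r$ be independent copies of $X$ conditioned on $\{X>m\}$. On $(m,\infty)^r$ the distribution of $(M_1,\dots,M_r)$ is at most $T^r$ times that of $(Y_1,\dots,Y_r)$. So it suffices to check that each inequality in (P4) holds w.h.p.\ for the $Y$'s. Condition on all of them except $Y_i$. For $r=4$, a violation confines $Y_i$ to an interval of length $40K$, which has probability $o(1)$, uniformly, by the first relation in \eqref{sub}. For $r=3$, it confines $\log Y_i$ to an interval of length $36K/m$. The square of the probability of this event is at most $\pr(|\log(Y_1/Y_2)|\le36K/m)$, which is $o(1)$ by (II).

We may let $n$, $K$ and $T$ tend to infinity, in this order. So it suffices to deduce the claim from (P1)--(P4) for large $n$.

{\bf (2)} {\it There is exactly one facet.} By (P1) and (P2), the $r$ column maxima lie in distinct rows, whose other entries are in $[-K,K]$. Call these rows {\it leading}. Every other row $\by$ satisfies
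\begin{equation}\label{dominate}
\sum_j\frac{y_j^++K}{M_j}<1.
\end{equation}
This is obvious if $\sum_jy_j^+<m-rK$. Otherwise, by (P2) and (P3), the sum is at most $e^{-3rK/m}+2rK/m<1$.

By \eqref{dominate}, there are weights $\la_j>(y_j^++K)/M_j$ adding up to $1$. Give the weight $\la_j$ to the row containing $M_j$. The resulting convex combination of the leading rows has its $j$-th coordinate at least $\la_jM_j-K>y_j$, for every $j$. So, for every $\bp\in\Delta_r$, only leading rows can maximize $\langle\bp,\bb_i\rangle$.

Suitably ordered, the leading rows form a matrix $(\mathrm{Id}+E)\operatorname{diag}(M_1,\dots,M_r)$ with $|E_{i,j}|\le K/m$. Its inverse maps $\mathbf 1$ to a vector with positive components. Hence the leading rows do form a facet, and $N_n=1$.

{\bf (3)} {\it The negative orderings.} Order the leading rows in any way. We get a matrix $B$ with $M_j$ in the position $(\sigma(j),j)$, for a permutation $\sigma$, and with all other entries in $[-K,K]$. Let
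\[
d_{i,j}=b_{i,j}+b_{j,i}-b_{i,i}-b_{j,j}=-(\be_i-\be_j)^TB(\be_i-\be_j).
\]
The matrix $B$ is negative iff $-\bx^TB\bx$ is the square of a Euclidean norm on the hyperplane $\sum_ix_i=0$. Equivalently, the $d_{i,j}$ are the squared edge lengths of a non-degenerate simplex; this is the classical criterion of Schoenberg \cite{Sch}.

If $\sigma(j)=j$ for some $j$, then $d_{i,j}\le3K-m<0$ for $i\ne j$, and $B$ is not negative. Suppose that $\sigma$ has no fixed point, and call $i,j$ adjacent if $\sigma(i)=j$ or $\sigma(j)=i$. Then $d_{i,j}\ge m-3K$ for the adjacent pairs, and $|d_{i,j}|\le4K$ for the other pairs.

If $r=2$, then $d_{1,2}>0$, and $B$ is negative.

If $r=3$, then $\sigma$ is a $3$-cycle, and $|d_{j,\sigma(j)}-M_j|\le3K$. So $\sqrt{d_{j,\sigma(j)}}$ is within $3K/\sqrt m$ of $\sqrt{M_j}$. By (P4), $B$ is negative iff the maxima pass the triangle test.

Let $r\ge4$, and suppose that $B$ is negative. Take an adjacent pair $i,j$. By the triangle inequality, every other index is adjacent to $i$ or to $j$. This is possible only if $r=4$ and $\sigma$ is a $4$-cycle, say $1\to2\to3\to4\to1$. The Cauchy--Schwarz inequality for the vectors $\be_1-\be_3$ and $\be_2-\be_4$ then reads
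\[
|d_{1,2}-d_{2,3}+d_{3,4}-d_{4,1}|\le2\sqrt{d_{1,3}\,d_{2,4}}\le8K.
\]
It follows that $|M_1-M_2+M_3-M_4|\le20K$, contradicting (P4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $\mathcal E_n$ be the event that the conclusion of Lemma \ref{whp} fails. The number of tuples that are stable or cyclic, but not both, is at most $r!\,(N_n+1)\mathbf 1_{\mathcal E_n}$. The rows are exchangeable, so each of the $r!\binom nr$ tuples is equally likely to be of this kind. Applying this to the tuple $(1,\dots,r)$, and multiplying by the number $\binom nr$ of the $r$-subsets, we get
\[
\ex[Z_{n,r}]\le\ex[N_n+1;\mathcal E_n].
\]
By Lemmas \ref{UI} and \ref{whp}, the right side tends to zero.
\end{proof}

{\bf Note.} Under (I), condition (II) is equivalent to $\ex[S_{n,2}]\to1/2$. Indeed, for $r=2$ exactly one ordering of each facet is negative, so $\ex[S_{n,2}]=\ex[N_n]/2$. If (II) holds, then $\ex[N_n]\to1$ by the two lemmas.

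Suppose that (II) fails for some $K$, along a sequence $x\to\infty$, and take $n=\lfloor1/G(x)\rfloor$. With probability bounded away from zero all of the following occur. The first column has exactly two entries above $x$, in rows $(M_1,y)$ and $(M_1',y')$, and $\log(M_1/M_1')\le K/x$. Further, $y\ge0$ and $y'>y+2K$. Finally, $M_2\le x$, and $M_2$ lies in a third row, whose first entry is at most $x/2$. At the abscissa $M_1'$, the line through the two leading rows then has height at most $y+\frac{KM_1}x\cdot\frac{2x}{M_1}<y'$, so $N_n\ge2$. Also, $N_n\ge1$ whenever the two maxima lie in different rows, which has probability $1-1/n$. Hence $\limsup\ex[S_{n,2}]>1/2$.

\subsection{Limit distribution of the number of ESS}

\begin{Theorem}\label{limit}
Suppose that (I), (II) and (III) hold. Then w.h.p.\ the supports of the ESS are exactly the vertex sets of the admissible cycles. In particular, w.h.p.\ no ESS has more than three positive components. The total variation distance between $(S_{n,1},S_{n,2},S_{n,3})$ and a triple of independent Poisson variables with means $1$, $1/2$, $\tau_n/3$ tends to zero. Moreover,
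\[
\ex[S_n]=\frac32+\frac{\tau_n}3+o(1),\qquad\pr(S_n=0)=\exp\Bigl(-\frac32-\frac{\tau_n}3\Bigr)+o(1).
\]
\end{Theorem}

\begin{proof}
By Theorems \ref{large} and \ref{fixed} and dominated convergence, $\sum_r\ex[Z_{n,r}]\to0$. This proves the first claim. Since a set supports at most one ESS, it also reduces the other claims to counting the admissible cycles.

The position of the maximum in a column is uniform, and independent of its value. So $f$ is a uniformly random mapping of $[n]$, independent of the i.i.d.\ variables $M_1,\dots,M_n$. Let $C_r$ be the number of $r$-cycles of $f$. With $(x)_k$ denoting the falling factorial, and $s=k_1+2k_2+3k_3$,
\[
\ex\bigl[(C_1)_{k_1}(C_2)_{k_2}(C_3)_{k_3}\bigr]=\frac{(n)_s}{n^s\,2^{k_2}3^{k_3}}\to2^{-k_2}3^{-k_3}.
\]
Thus $(C_1,C_2,C_3)$ converges, together with its mean, to a triple of independent Poissons with means $1,1/2,1/3$. The $3$-cycles are disjoint. So, given $f$, they are admissible independently, each with probability $\tau_n$. Such a thinning turns $\text{Poisson}(1/3)$ into $\text{Poisson}(\tau_n/3)$, and it does not increase the total variation distance.
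\end{proof}

\begin{Corollary}\label{examples}
{\bf (1)} Let $F$ be continuous, subexponential and bounded below, with $G(\la x)/G(x)\to0$ for every $\la>1$. Then $S_n$ converges in distribution to $\text{Poisson}(11/6)$. This covers the lognormal distribution, and the Weibull distribution with shape parameter below $1$.

{\bf (2)} Let $F$ be continuous and satisfy (III)(b). Then $S_n$ converges in distribution to $\text{Poisson}\bigl(3/2+\tau(\alpha)/3\bigr)$, with $\tau(\alpha)$ given by \eqref{tau}. This covers the Pareto, Student and Cauchy distributions. For the last of these $\alpha=1$, and $\tau(1)=\frac{8\pi}{27\sqrt3}$.
\end{Corollary}

\begin{proof}
{\bf (1)} Given $X,X'>x$, w.h.p.\ both are below $2x$. In that case $|\log(X/X')|\le K/x$ implies $|X-X'|\le2K$, which has conditional probability $o(1)$ by \eqref{sub}. So (II) holds. Let $G(x_n)=1/n$. For $\la>1$ we have $nG(\la x_n)\to0$ and $nG(x_n/\la)\to\infty$. Hence $M_j/x_n\to1$ in probability, and $\tau_n\to1$.

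{\bf (2)} Condition (I) follows from regular variation. So does (II), since given $X>x$ the variable $\log(X/x)$ has a continuous (exponential) limit distribution. With $x_n$ as above, the $M_j/x_n$ converge in distribution to $W_j^{-1/\alpha}$, where the $W_j$ are independent standard exponentials. In the limit the triangle test fails in one of three disjoint, equally likely ways, the first being
\[
W_1^{-\frac1{2\alpha}}\ge W_2^{-\frac1{2\alpha}}+W_3^{-\frac1{2\alpha}}\iff W_1\le(W_2+W_3)\,h_\alpha\Bigl(\frac{W_2}{W_2+W_3}\Bigr).
\]
The ratio $W_2/(W_2+W_3)$ is uniform and independent of $W_2+W_3$, and $\ex\bigl[e^{-h(W_2+W_3)}\bigr]=(1+h)^{-2}$. So this event has probability $1-\int_0^1(1+h_\alpha(u))^{-2}\,du$, and $\tau_n\to\tau(\alpha)$.

For $\alpha=1$ and $\rho=\sqrt{u(1-u)}$ we have $1+h_1(u)=(1+\rho)^2/(1+2\rho)$. The substitution $u=\sin^2(\varphi/2)$ turns the integral in \eqref{tau} into
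\[
8J_1-32J_2+40J_3-16J_4,\qquad J_k:=\int_0^\pi\frac{d\varphi}{(2+\sin\varphi)^k}.
\]
Here $J_1=\frac{2\pi}{3\sqrt3}$. Integrating the derivative of $(2+\sin\varphi)^{-k}\cos\varphi$, we get
\[
3kJ_{k+1}=2(2k-1)J_k-(k-1)J_{k-1}-2^{1-k}.
\]
So $J_2=\frac23J_1-\frac13$, $J_3=\frac12J_1-\frac5{12}$ and $J_4=\frac{11}{27}J_1-\frac5{12}$. The integral equals $\frac23+\frac4{27}J_1$, whence $\tau(1)=\frac49J_1=\frac{8\pi}{27\sqrt3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cib} J. Cibulka, {\it Maximum size of reverse-free sets of permutations}, SIAM J. Discrete Math. {\bf 27} (2013), 232--239.

\bibitem{DuoHan} M. H. Duong and T. A. Han, {\it Evolutionary dynamics with random payoff matrices}, arXiv:2410.22010 (2024).

\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary, {\it An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd ed., Springer (2013).

\bibitem{FukNag} D. Kh. Fuk and S. V. Nagaev, {\it Probability inequalities for sums of independent random variables}, Theory Probab. Appl. {\bf 16} (1971), 643--660.

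\bibitem{Hai0} J. Haigh, {\it Game theory and evolution}, Adv. Appl. Probab. {\bf 7} (1975), 8--11.

\bibitem{Hai1} J. Haigh, {\it The distribution of evolutionarily stable strategies}, J. Appl. Probab. {\bf 25} (1988), 233--246.

\bibitem{Hai2} J. Haigh, {\it How large is the support of an ESS?}, J. Appl. Probab. {\bf 26} (1989), 164--170.

\bibitem{HRW} S. Hart, Y. Rinott and B. Weiss, {\it Evolutionarily stable strategies of random games, and the vertices of random polygons}, Ann. Appl. Probab. {\bf 18} (2008), 259--287.

\bibitem{Kin} J. F. C. Kingman, {\it Typical polymorphisms maintained by selection at a single locus}, J. Appl. Probab. {\bf 25A} (1988), 113--125.

\bibitem{KleWin} D. J. Kleitman and K. J. Winston, {\it On the number of graphs without $4$-cycles}, Discrete Math. {\bf 41} (1982), 167--172.

\bibitem{KonSpi} S. C. Kontogiannis and P. G. Spirakis, {\it On the support size of stable strategies in random games}, Theoret. Comput. Sci. {\bf 410} (2009), 933--942.

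\bibitem{MayPri} J. Maynard Smith and G. R. Price, {\it The logic of animal conflict}, Nature {\bf 246} (1973), 15--18.

\bibitem{Pit} B. Pittel, {\it On random quadratic forms: supports of potential local maxima}, arXiv preprint (2017).

\bibitem{Sch} I. J. Schoenberg, {\it Remarks to Maurice Fr\'echet's article ``Sur la d\'efinition axiomatique d'une classe d'espaces distanci\'es vectoriellement applicable sur l'espace de Hilbert''}, Ann. of Math. {\bf 36} (1935), 724--732.

\end{thebibliography}

\end{document}
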